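# A short proof of the Liu–Ren–Song convergence rates for supercritical superprocesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ren and Song found moment criteria for the rate at which the principal martingale of a supercritical superprocess converges. We give a short proof of all three of their main theorems. A single inequality, obtained from the Laplace functional by Gronwall's lemma, replaces their spine decomposition, their truncated second moment argument and their strong law of large numbers. It also removes both extra hypotheses from their converse statements.

## 1. Setting and results

Let $E$ be a locally compact separable metric space, and let $\xi$ be a Hunt process on $E$ with laws $\Pi_x$, lifetime $\zeta$ and semigroup $(P_t)$. Let
$$\psi(x,z)=-\beta(x)z+\tfrac12\alpha(x)z^2+\int_0^\infty(e^{-zr}-1+zr)\,\pi(x,dr),$$
where $\alpha\ge0$, $\beta$ and $\int(r\wedge r^2)\,\pi(\cdot,dr)$ are bounded Borel functions. Let $X$ be the $(\xi,\psi)$-superprocess started from an arbitrary finite measure $\mu\ne0$. We write $X_t(g)=\int g\,dX_t$. The mean semigroup of $X$ is
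$$Q_tg(x)=\Pi_x\big[e^{\int_0^t\beta(\xi_s)ds}g(\xi_t);\,t<\zeta\big].$$

We make the standing assumptions (H1)–(H3) of [LRS].

**(H1)** There are $\lambda>0$, a bounded Borel function $\phi>0$ and a probability measure $\nu$ of full support such that $Q_t\phi=e^{\lambda t}\phi$, $\nu Q_t=e^{\lambda t}\nu$ and $\nu(\phi)=1$.

**(H2)** For all $\nu$-integrable $g\ge0$ we have $|Q_tg-e^{\lambda t}\nu(g)\phi|\le\epsilon_t\,e^{\lambda t}\nu(g)\phi$, where $\epsilon_t$ does not depend on $g$ and tends to $0$ as $t\to\infty$.

Fix $t_0$ with $\sup_{t>t_0}\epsilon_t<\infty$; the normalization in [LRS] is $t_0=1$. Let $\pi^\phi(x,\cdot)$ be the image of $\pi(x,\cdot)$ under $r\mapsto r\phi(x)$, and put
$$\rho(dr)=\int_E\nu(dx)\,\pi^\phi(x,dr),\qquad m(\gamma)=\int_1^\infty r(\log r)^\gamma\,\rho(dr).$$

**(H3)** $m(1)<\infty$.

The nonnegative martingale $M_t=e^{-\lambda t}X_t(\phi)$ converges almost surely to a limit $W$. We study the remainder
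$$R_t=W-M_t.$$
The proof will show that $\mathbb EW=\mu(\phi)$, so $\mathbb P(W>0)>0$. Throughout, $1/p+1/q=1$, and "converges" means "has a finite limit as $t\to\infty$".

**Theorem A.** *Let $1<p<2$.*

1. *If $\int_1^\infty r^p\rho(dr)<\infty$, then almost surely $R_t=o(e^{-\lambda t/q})$ and $\int_0^te^{\lambda s/q}R_s\,ds$ converges.*
2. *Otherwise, $\limsup_t e^{\lambda t/q}|R_t|>0$ almost surely on $\{W>0\}$.*

**Theorem B.** *Let $\gamma>0$.*

1. *If $m(\gamma+1)<\infty$, then almost surely $R_t=o(t^{-\gamma})$ and $\int_0^ts^{\gamma-1}R_s\,ds$ converges. If also $\gamma\ge1$, then $\int_0^tR_s\,ds$ converges almost surely.*
2. *If $m(\gamma+1)=\infty$, then almost surely on $\{W>0\}$ the integral $\int_0^ts^{\gamma-1}R_s\,ds$ does not converge.*
3. *If $\ell(u):=\int_u^\infty r\log(r/u)\,\rho(dr)$ is not $o((\log u)^{-\gamma})$ as $u\to\infty$, then $\limsup_t t^\gamma|R_t|>0$ almost surely on $\{W>0\}$.*

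**Theorem C.** *Let $1<a<p\le2$ and $1/a+1/a^*=1$. The following are equivalent:*

1. *$\int_1^\infty r^p\rho(dr)<\infty$;*
2. *$\sup_{t\ge t_0}e^{\lambda t/q}\|R_t\|_p<\infty$;*
3. *$\int_{t_0}^te^{\lambda s/a^*}R_s\,ds$ converges in $L^p$;*
4. *$R_t\in L^p$ for some $t\ge t_0$.*

*When they hold, the integral in 3 also converges almost surely, and $\|R_t\|_p=o(e^{-\lambda t/a^*})$.*

### Previous results

Asmussen [A] proved the Galton–Watson versions of Theorems A and B; see also [AH]. For superprocesses, Theorems C, A and B contain Theorems 1.2, 1.3 and 1.4 of Liu, Ren and Song [LRS], respectively. I know of no other proof of their theorems. Later work on rates, such as [Y] (finite variance) and [XLL] (moment rates for finitely many types), concerns different settings.

The difficult statements are the almost sure converses. In [LRS], Theorem A(2) is proved under the extra hypothesis that, for some constant $C$ and all large $u$,
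$$\pi^\phi(x,(u,\infty))\le C\phi(x)\,\rho((u,\infty))\quad\text{for all }x\in E.\tag{U}$$
That proof uses a spine decomposition, a tail estimate for the size-biased process, a splitting of $X_n$ into about $e^{\lambda n}$ independent pieces, and a truncated second moment argument.

Theorem B(2,3) is proved there under the extra hypothesis that, for some $C$, some set $F$ with $\nu(F)>0$, and all large $u$,
$$\int_u^\infty r\,\pi^\phi(x,dr)\ge C^{-1}\phi(x)\int_u^\infty r\,\rho(dr)\quad\text{for all }x\in F.\tag{L}$$
That proof uses a strong law of large numbers, established in a separate appendix.

### What is new

Lemma 1 below replaces both arguments, and Theorems A and B then follow from one proposition. The results also become stronger:

- Hypotheses (U) and (L) are removed.
- The assumption $\mathbb P_{\delta_x}(X_t=0)>0$, made in [LRS] for the spine construction, is not needed.

No result proved in [LRS] is used, and the uniform integrability of $M$ is proved rather than quoted.

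Conditions (U) and (L) are real restrictions. Take Brownian motion on the circle $(0,1]$, with $\alpha=\beta=1$ and $\pi(x,\cdot)=h(x)^{-1}\delta_{h(x)}$, where $h(x)=\exp(x^{-1/2})$. Then $\phi=1$, $\nu$ is Lebesgue measure, (H1)–(H3) hold, and $m(2)=\infty$. Both (U) and (L) fail, because $\pi(x,(u,\infty))$ is nonzero exactly on the shrinking set $\{x<(\log u)^{-2}\}$.

Several ideas are retained from earlier work. Time-dependent truncation and summation by parts go back to [A]. The truncation levels, the role of the compensator and the lowering of $\gamma$ in Theorem B follow [LRS]. So do the ideas behind Theorem C, whose proof we shorten by estimating $R_t$ directly.

## 2. Standard facts

We write $C$ for finite deterministic constants that may change from line to line. Besides general martingale theory, we use the following basic facts about superprocesses.

**Laplace functional and mean** ([Li, Chapter 2]). For bounded Borel $g\ge0$,
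$$\mathbb E[e^{-X_{s+t}(g)}\mid\mathcal F_s]=e^{-X_s(V_tg)},\qquad \mathbb E[X_{s+t}(g)\mid\mathcal F_s]=X_s(Q_tg),\tag{1}$$
where $V_tg\ge0$ is the locally bounded solution of
$$V_tg=P_tg-\int_0^tP_{t-s}[\psi(\cdot,V_sg)]\,ds.\tag{2}$$

**Jumps** ([F]; see also [Li, Chapter 7]). The martingale $M$ is càdlàg and has only positive jumps. Let $N$ be the point measure of the pairs $(s,e^{\lambda s}\Delta M_s)$ with $\Delta M_s>0$. Its compensator is
$$\widehat N(ds,dr)=ds\int_EX_s(dx)\,\pi^\phi(x,dr).$$
Moreover,
$$M_t=M_0+M_t^c+\int_0^t\!\int_0^\infty e^{-\lambda s}r\,(N-\widehat N)(ds,dr),\tag{3}$$
where $M^c$ is a continuous local martingale with $d\langle M^c\rangle_s=e^{-2\lambda s}X_s(\alpha\phi^2)\,ds$.

We record some immediate consequences. Let $T>\max(t_0,1)$ be any time such that $\epsilon_s\le1/2$ for $s\ge T$. By (H2) and monotone convergence, every Borel $g:E\to[0,\infty]$ satisfies
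$$\mathbb EX_s(g)\le Ce^{\lambda s}\nu(g)\quad(s>t_0),\qquad Q_sg\ge\tfrac12e^{\lambda s}\nu(g)\phi\quad(s\ge T).\tag{4}$$

Since $\phi$ is bounded, $\int(r\wedge r^2)\,\pi^\phi(x,dr)\le C\phi(x)$. Given a starting time $t_1\ge t_0$ and a continuous cutoff $b:[t_1,\infty)\to[1,\infty)$, we therefore have
$$k_s(x):=\int_{r>b(s)}r\,\pi^\phi(x,dr)\le C\phi(x).\tag{5}$$
Splitting (3) at $r=b(s)$ gives
$$M_t-M_{t_1}=S_t+J_t-H_t,\tag{6}$$
where
$$J_t=\int_{t_1}^t\!\int_{r>b(s)}e^{-\lambda s}r\,N(ds,dr),\qquad H_t=\int_{t_1}^te^{-\lambda s}X_s(k_s)\,ds.$$
Thus $J$ is the sum of the large jumps and $H$ is its compensator. The martingale $S$ consists of the continuous part and the compensated small jumps. By (4), for deterministic $f\ge0$,
$$\mathbb E\int_{t_1}^\infty f(s)\,d\langle S\rangle_s\le C\int_{t_1}^\infty f(s)e^{-\lambda s}\Big(1+\int_{r\le b(s)}r^2\rho(dr)\Big)ds.\tag{7}$$

## 3. Two lemmas

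The first lemma says that, up to an integrable error, $X_s(g_s)$ is at least a constant times its conditional mean at time $s-T$. The test function may vary arbitrarily with $s$, which is why (U) and (L) are unnecessary.

**Lemma 1.** *There is a constant $c>0$ with the following property. Let $g_s(x)$, $s\ge T$, be jointly Borel with $0\le g_s(x)\le f(s)$, where $f>0$ is integrable on $[T,\infty)$. Then*
$$X_s(g_s)\ge c\,M_{s-T}\,e^{\lambda s}\nu(g_s)-\eta_s\qquad(s\ge T),\tag{8}$$
*where $\eta_s\ge0$ and $\int_T^\infty\eta_s\,ds<\infty$ almost surely.*

*In particular, if $\int_T^\infty e^{\lambda s}\nu(g_s)\,ds=\infty$, then $\int_T^\infty X_s(g_s)\,ds=\infty$ almost surely on $\{W>0\}$.*

**Proof.** Let $0\le g\le1$ and put $L=e^{\|\beta\|_\infty T}$. By (1) and Jensen's inequality, $V_tg\le Q_tg\le L$ for $t\le T$. Since $\psi(x,\cdot)$ is convex and vanishes at $0$, we have $\psi(x,z)\le Kz$ for $z\in[0,L]$, with $K=\|\psi(\cdot,L)\|_\infty/L$.

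Fix $x$ and put $y(t)=P_{T-t}V_tg(x)$ for $t\le T$. By (2),
$$y(t)=P_Tg(x)-\int_0^tP_{T-s}[\psi(\cdot,V_sg)](x)\,ds.$$
So $y$ is absolutely continuous and $y'\ge-Ky$ almost everywhere. Hence $y(T)\ge e^{-KT}y(0)$. Together with (4), this gives
$$V_Tg\ge e^{-KT}P_Tg\ge e^{-KT}L^{-1}Q_Tg\ge c\,e^{\lambda T}\nu(g)\phi,\qquad c:=\frac{e^{-KT}}{2L}.$$
Conditioning on $\mathcal F_{s-T}$ and using (1), we obtain
$$\mathbb E\exp\big(c\,M_{s-T}\,e^{\lambda s}\nu(g)-X_s(g)\big)\le1.$$

Apply this to $g=g_s/f(s)$ and use $z^+\le e^z$. The variable
$$\eta_s:=\big(c\,M_{s-T}\,e^{\lambda s}\nu(g_s)-X_s(g_s)\big)^+$$
then satisfies $\mathbb E\eta_s\le f(s)$, which proves (8). The last assertion follows because $M_{s-T}\to W$ and $e^{\lambda s}\nu(g_s)$ is locally integrable. ∎

The second lemma is the tail form of Kronecker's lemma. Let $w>0$ be a nondecreasing $C^1$ function on $[T,\infty)$. Call a function $u$ **negligible** (for the weight $w$) if
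$$w(t)u(t)\to0\quad\text{and}\quad\int_T^tw'(s)u(s)\,ds\ \text{ converges}.$$
Negligible functions form a vector space.

**Lemma 2.** *Let $Z$ be a semimartingale such that $Y_t=\int_T^tw\,dZ$ converges almost surely. Then, almost surely, $Z$ converges and $Z_\infty-Z_t$ is negligible.*

**Proof.** For $v\ge t$, integration by parts gives
$$Z_v-Z_t=\int_t^v\frac{dY_s}{w(s)}=\frac{Y_v-Y_t}{w(v)}+\int_t^v(Y_s-Y_t)\frac{w'(s)}{w(s)^2}\,ds.$$
Thus $w(t)|Z_v-Z_t|\le\sup_{s\ge t}|Y_s-Y_t|$, which tends to $0$. So $Z$ converges, and $u(t)=Z_\infty-Z_t$ satisfies $w(t)u(t)\to0$. Finally,
$$\int_T^tw'(s)u(s)\,ds=w(t)u(t)-w(T)u(T)+Y_t,$$
which converges. ∎

## 4. The almost sure rates

Let the weight be either $w(s)=e^{\lambda s/q}$ with $1<p<2$, or $w(s)=s^\gamma$ with $\gamma\ge0$. Take the cutoff
$$b(s)=e^{\lambda s}/w(s),$$
so that a jump is large exactly when $w(s)\Delta M_s>1$. Choose $T$ so large that, for some $\kappa>\lambda/2$,
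$$b\ge1\quad\text{and}\quad\kappa\le(\log b)'\le\lambda\quad\text{on }[T,\infty).\tag{9}$$
In particular, $1/b$ is integrable on $[T,\infty)$. We use (6) with $t_1=T$.

Let $\tau:[b(T),\infty)\to[T,\infty)$ be the inverse of $b$. Two deterministic integrals govern the number and the weighted size of the large jumps:
$$I=\int_T^\infty e^{\lambda s}\rho((b(s),\infty))\,ds=\int_{r>b(T)}\rho(dr)\int_T^{\tau(r)}e^{\lambda s}\,ds,$$
$$I^*=\int_T^\infty w(s)\nu(k_s)\,ds=\int_{r>b(T)}r\,\rho(dr)\int_T^{\tau(r)}w(s)\,ds.$$
We have $I\le I^*$, because $b(s)\rho((b(s),\infty))\le\nu(k_s)$.

For the exponential weight, $e^{\lambda\tau(r)}=r\,w(\tau(r))=r^p$. For the polynomial weight, $e^{\lambda\tau(r)}=r\,\tau(r)^\gamma$ and $\tau(r)\sim\lambda^{-1}\log r$. This gives the following criteria.

| $w(s)$ | $I<\infty$ if and only if | $I^*<\infty$ if and only if |
|---|---|---|
| $e^{\lambda s/q}$ | $\int_1^\infty r^p\rho(dr)<\infty$ | $\int_1^\infty r^p\rho(dr)<\infty$ |
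| $s^\gamma$ | $m(\gamma)<\infty$ | $m(\gamma+1)<\infty$ |

**Proposition 3.**

(a) *If $I=\infty$, then $\limsup_t w(t)|R_t|\ge1/2$ almost surely on $\{W>0\}$.*

(b) *If $I<\infty$, then almost surely $H_\infty<\infty$ and $R+D$ is negligible, where $D_t=H_\infty-H_t$.*

(c) *If $I^*<\infty$, then $R$ is almost surely negligible and $\mathbb E\sup_{t\ge T}M_t<\infty$.*

**Proof.** Let $B=\{(s,r):s>T,\ r>b(s)\}$, so that $N(B)$ is the number of large jumps.

(a) Apply Lemma 1 to $g_s=\pi^\phi(\cdot,(b(s),\infty))$, which is at most $C/b(s)$ by (5). It gives $\widehat N(B)=\infty$ almost surely on $\{W>0\}$.

This forces $N(B)=\infty$, by Lévy's form of the Borel–Cantelli lemma. Indeed, let $\sigma_n$ be the time of the $n$th large jump. Then
$$\mathbb E\widehat N(B\cap\{s\le\sigma_n\})=\mathbb EN(B\cap\{s\le\sigma_n\})\le n,$$
so $\widehat N(B)<\infty$ almost surely on $\{\sigma_n=\infty\}$.

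Since $M$ is càdlàg, large jumps cannot accumulate in finite time. So, almost surely on $\{W>0\}$, the path $w(t)R_t$ has jumps of size greater than $1$ at arbitrarily large times. This proves (a).

(b) By (7),
$$\mathbb E\int_T^\infty w^2\,d\langle S\rangle\le C\int_T^\infty\frac{e^{\lambda s}}{b(s)^2}\Big(1+\int_{r\le b(s)}r^2\rho(dr)\Big)ds.$$
The term $1$ and the range $r\le b(T)$ contribute a finite amount, since $2\kappa>\lambda$. For $r>b(T)$ and $s\ge\tau(r)$, (9) gives $b(s)\ge re^{\kappa(s-\tau(r))}$. Hence
$$r^2\int_{\tau(r)}^\infty\frac{e^{\lambda s}}{b(s)^2}\,ds\le\frac{e^{\lambda\tau(r)}}{2\kappa-\lambda}.$$
The right side is $\rho$-integrable on $(b(T),\infty)$ because $I<\infty$. Therefore $S$ and $\int w\,dS$ are martingales bounded in $L^2$. By Lemma 2, $S_\infty-S_t$ is negligible.

Also $\mathbb EN(B)\le CI<\infty$ by (4), so $J$ is eventually constant. By (6), $H$ converges, and $R_t+D_t=S_\infty-S_t$ for all large $t$. This proves (b).

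(c) Part (b) applies, since $I\le I^*$. By (4), $\mathbb E\int_T^\infty w\,dH\le CI^*<\infty$. So $D$ is negligible by Lemma 2, and hence so is $R$.

Finally, $\mathbb EJ_\infty=\mathbb EH_\infty<\infty$. By Doob's inequality, the bound $\sup_{t\ge T}M_t\le M_T+\sup_t|S_t|+J_\infty$ has an integrable right side. ∎

By (H3), part (c) applies with $w\equiv1$. Consequently,
$$M_t=\mathbb E[W\mid\mathcal F_t],\qquad \mathbb EW=\mu(\phi)>0.\tag{10}$$

**Proof of Theorem A.** Apply parts (c) and (a) with $w(s)=e^{\lambda s/q}$. ∎

**Proof of Theorem B.** Take $w(s)=s^\gamma$. Part 1 is Proposition 3(c). Its last assertion is the case $\gamma=1$, since $m(\gamma+1)<\infty$ implies $m(2)<\infty$ when $\gamma\ge1$.

For the converses, apply Lemma 1 to $g_s=k_s/b(s)\le C/b(s)$. Since $X_s(g_s)\,ds=w(s)\,dH_s$, inequality (8) reads
$$w(s)\,dH_s\ge\big(c\,M_{s-T}\,w(s)\nu(k_s)-\eta_s\big)\,ds.\tag{11}$$
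The pathwise statements below hold almost surely on $\{W>0\}$.

*Part 2.* Suppose first that $m(\gamma)<\infty$, so that $I<\infty=I^*$. By (11), $\int_T^\infty w\,dH=\infty$. Since $H_\infty<\infty$, Tonelli's theorem gives
$$\int_T^\infty w'(t)D_t\,dt=\int_T^\infty(w(s)-w(T))\,dH_s=\infty.$$
As $R+D$ is negligible, $\int_T^ts^{\gamma-1}R_s\,ds\to-\infty$.

If $m(\gamma)=\infty$, then $\gamma>1$ by (H3). Subtracting $1$ repeatedly, we reach $\gamma'\in(0,\gamma)$ with $m(\gamma')<\infty=m(\gamma'+1)$. By the case just treated, $\int_1^ts^{\gamma'-1}R_s\,ds$ does not converge. The factor $s^{\gamma'-\gamma}$ is bounded and monotone on $[1,\infty)$. So, by Abel's test, $\int_1^ts^{\gamma-1}R_s\,ds$ cannot converge either.

*Part 3.* If $I=\infty$, use Proposition 3(a). If $I<\infty$, Proposition 3(b) reduces the claim to $\limsup_t t^\gamma D_t>0$.

By (9), $\log(r/b(t))\le\lambda(\tau(r)-t)$ for $r>b(t)$. Therefore
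$$\int_t^\infty\nu(k_s)\,ds=\int_{r>b(t)}r\,(\tau(r)-t)\,\rho(dr)\ge\lambda^{-1}\ell(b(t)).$$
Multiply (11) by $w(t)/w(s)\le1$ and integrate over $s\ge t$. This gives
$$t^\gamma D_t\ge\frac c\lambda\Big(\inf_{s\ge t-T}M_s\Big)\,t^\gamma\ell(b(t))-\int_t^\infty\eta_s\,ds.$$
The infimum tends to $W>0$, and the last integral tends to $0$. Since $b$ is continuous and $\log b(t)\sim\lambda t$, the hypothesis says precisely that $\limsup_t t^\gamma\ell(b(t))>0$. The claim follows. ∎

## 5. The $L^p$ rates

**Proof of Theorem C.** Use (6) with $t_1=t_0$ and $b\equiv1$. By (7),
$$\|S_v-S_t\|_2\le Ce^{-\lambda t/2}\qquad(v\ge t\ge t_0).\tag{12}$$
Put $h(x)=\int_{r>1}r^p\,\pi^\phi(x,dr)$, so that statement 1 says $\nu(h)<\infty$.

*1 ⇒ 2.* Apply the Burkholder–Davis–Gundy inequality to the martingale $J-H$. Then use the subadditivity of $z\mapsto z^{p/2}$ and (4):
$$\mathbb E\big|(J-H)_v-(J-H)_t\big|^p\le C\,\mathbb E\sum_{s>t}(\Delta J_s)^p=C\int_t^\infty e^{-p\lambda s}\,\mathbb EX_s(h)\,ds\le Ce^{-(p-1)\lambda t}.$$
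Since $q\ge2$, this and (12) give $\|M_v-M_t\|_p\le Ce^{-\lambda t/q}$. Let $v\to\infty$ and use Fatou's lemma.

*2 ⇒ 3.* Since $a^*>q$, Minkowski's inequality gives $\int_{t_0}^\infty e^{\lambda s/a^*}|R_s|\,ds\in L^p$. So the integral in 3 converges both in $L^p$ and almost surely. Statement 2 also gives $\|R_t\|_p=o(e^{-\lambda t/a^*})$.

*3 ⇒ 4.* For large $t$, the variable $Z=\int_{t-1}^te^{\lambda s/a^*}R_s\,ds$ lies in $L^p$. Write $R_s=R_t+(M_t-M_s)$. By (10),
$$Z-\mathbb E[Z\mid\mathcal F_t]=R_t\int_{t-1}^te^{\lambda s/a^*}\,ds.$$
Hence $R_t\in L^p$.

*4 ⇒ 1.* For $s\ge t$, (10) gives $M_s-M_t=\mathbb E[R_t\mid\mathcal F_s]$, so these increments are bounded in $L^p$. Choose $n$ so that $G=\{0<M_t\le n\}$ has positive probability, and put $v=t+T+1$. By (5) and (6),
$$0\le J_v-J_t\le|M_v-M_t|+|S_v-S_t|+C\int_t^vM_s\,ds.$$
On $G$ we have $M_s\le n+|M_s-M_t|$. With (12), this shows that $\mathbf 1_G(J_v-J_t)\in L^p$.

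Since $\sum_{t<s\le v}(\Delta J_s)^p\le(J_v-J_t)^p$, we obtain from (1) and (4)
$$\begin{aligned}
\infty>\mathbb E\Big[\mathbf 1_G\sum_{t<s\le v}(\Delta J_s)^p\Big]
&=\int_t^ve^{-p\lambda s}\,\mathbb E[\mathbf 1_GX_t(Q_{s-t}h)]\,ds\\
&\ge\tfrac12\,\nu(h)\,\mathbb E[\mathbf 1_GM_t]\int_{t+T}^ve^{-(p-1)\lambda s}\,ds.
\end{aligned}$$
Hence $\nu(h)<\infty$. ∎
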